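\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gldim}{gl.dim}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\RG}{\mathrm{R}\Gamma_{\fm}}
\newcommand{\Lotimes}{\otimes^{\mathrm L}}

\title{Some smooth orders without unique factorisation}
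\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the dimensions in which the Auslander--Buchsbaum theorem on unique factorisation extends to smooth orders with trivial $K_0$. In dimension at most four, every height one prime is projective, and is principal if the centre is local. In each higher dimension we construct such an order, with local centre, which has a non-projective height one prime. The examples come from tilting a crossed product.
\end{abstract}

\maketitle

We fix a field $k$ of characteristic zero containing a primitive fifth root of unity $\zeta$. It is needed only for the examples. Modules are left modules unless we say otherwise.

\section{Introduction} \label{sec:intro}

An early success of homological algebra was the theorem of Auslander and Buchsbaum that regular local rings are factorial \cite{AB}. What matters there is that finitely generated modules have finite free resolutions. The corresponding noncommutative rings are the smooth orders with trivial $K_0$, that is, the homologically homogeneous orders whose finitely generated projective modules are stably free (Section~\ref{sec:back} recalls the definitions). The corresponding conclusion is that the order is a \emph{unique factorisation ring} in the sense of Chatters and Jordan \cite{CJ}: each height one prime has the form $Aa=aA$. The problem is whether this holds, or failing that, whether the height one primes are at least projective.

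Braun and Hajarnavis studied this class of rings and showed that the divisor class group of the centre is torsion \cite{BrH}. For the order itself, there are positive results in low dimension under further hypotheses. Ramras treated local orders of dimension two \cite{Ram}. Liu and Wu proved unique factorisation for PI Artin--Schelter regular algebras of dimension three \cite{LW}. For local orders of dimension three, Chan and Ingalls \cite[Section~8]{CI} extended a projectivity criterion of Auslander and Goldman \cite[Section~4]{AG}, and this criterion applies to height one primes.

In this paper, we settle the problem for smooth orders with trivial $K_0$ over a local centre. The answer is yes up to dimension four, and no from dimension five on. The negative half is proved in Theorem~\ref{thm:prime} and Corollary~\ref{cor:higher}.

\begin{theorem} \label{thm:mainNo}
For every $d\geq 5$ there is a $d$-dimensional normal local domain $Z$, essentially of finite type over $k$, and a smooth $Z$-order $A$ in a division algebra such that
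\begin{enumerate}
\item every finitely generated projective $A$-module is free;
\item some height one prime of $A$ is projective neither as a left nor as a right module.
\end{enumerate}
In particular, $A$ is not a unique factorisation ring.
\end{theorem}

We start from a crossed product $B$ for a group $G<SL_5$ of order $80$. Its cocycle is chosen so that all finitely generated projective $B$-modules are free, although the completion of $B$ is an ordinary skew group ring. Over the completion, we replace the projective cover of the trivial module by a Koszul syzygy. With the right multiplicities, the result descends to a tilting $B$-module, and $A$ is its endomorphism ring. Tilting preserves $K_0$. However, it destroys the symmetry between the linear characters of $G$, and this produces the bad prime.

The positive half needs no base field. It follows from Theorem~\ref{thm:AG} and Corollaries~\ref{cor:UFR} and~\ref{cor:unique}.

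\begin{theorem} \label{thm:mainYes}
Let $A$ be a smooth $Z$-order with trivial $K_0$, where $\dim Z\leq 4$. Then every reflexive $A$-module with Cohen--Macaulay endomorphism ring is projective. In particular, so is every height one prime. If $Z$ is local, then $A$ is a unique factorisation ring, and every Cohen--Macaulay maximal order in the same algebra is conjugate to $A$.
\end{theorem}

This covers orders which are themselves local, in the sense that $A/\rad A$ is simple (Remark~\ref{rem:local}). Our examples are neither local in this sense nor connected graded. We do not settle those two more restrictive cases in dimension five or more.

\section{Background on smooth orders and tilting} \label{sec:back}

This section collects the definitions and standard facts that we use. General references are \cite{AG}, \cite{Fos} and \cite{BH}.

Let $Z$ be a noetherian normal domain of finite Krull dimension, with fraction field $K$. A \emph{$Z$-order} is a module-finite $Z$-subalgebra $A$ of a central simple $K$-algebra $Q$ with $KA=Q$. Its centre is $Z$. The terms depth, reflexive and Cohen--Macaulay refer to the underlying finitely generated $Z$-module, and Cohen--Macaulay always means maximal Cohen--Macaulay.

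An order is maximal if and only if it is reflexive and is maximal at each height one prime of $Z$ \cite[Theorem~1.5]{AG}. The height one primes of a maximal order $A$ are the ideals $A\cap\rad A_\fp$, where $\fp\subset Z$ is a prime of height one. They are reflexive.

\begin{definition}
A $Z$-order $A$ is \emph{smooth} if $A_\fp$ is Cohen--Macaulay and $\gldim A_\fp=\dim Z_\fp$ for all primes $\fp$ of $Z$. It has \emph{trivial $K_0$} if every finitely generated projective $A$-module is stably free.
\end{definition}

Both conditions are left-right symmetric. The next lemma is well known (see \cite{BH}).

\begin{lemma} \label{lem:smooth}
Let $(Z,\fm)$ be local of dimension $d$, and let $A$ be a Cohen--Macaulay $Z$-order of global dimension $d$. Then $A$ is smooth, and $\pd M\leq d-\depth M$ for each finitely generated $A$-module $M\neq0$.
\end{lemma}
\begin{proof}
If $x\in\fm$ is regular on $M$, then Nakayama's lemma applied to the top Ext groups gives $\pd M/xM=\pd M+1$. The inequality follows.

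Since $A$ is a faithful Cohen--Macaulay module, each $A_\fp$ is Cohen--Macaulay and $\dim Z_\fp+\dim Z/\fp=d$. The first paragraph then gives $\gldim A_\fp\geq\dim Z_\fp$. Suppose that $\fp\subsetneq\fq$. A finitely generated $A_\fp$-module is the localisation of a finitely generated $A_\fq$-submodule, on which any $x\in\fq\setminus\fp$ is regular. Hence $\gldim A_\fp<\gldim A_\fq$. Using a longest chain of primes from $\fp$ to $\fm$, we get $\gldim A_\fp\leq d-\dim Z/\fp$.
\end{proof}

A smooth order has trivial $K_0$ exactly when all finitely generated modules have finite free resolutions. This property passes to central localisations. When $Z$ is local, $A$ is semilocal, so stably free modules are free.

\begin{lemma} \label{lem:maximal}
A smooth $Z$-order $A$ with trivial $K_0$ is maximal. If $Z$ is local, then a non-zero two-sided ideal which is projective on one side has the form $Aa=aA$.
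\end{lemma}
\begin{proof}
As $A$ is reflexive, we may check maximality assuming that $Z$ is a discrete valuation ring. An order $A'\supseteq A$ is then a free $A$-module, so $A'=Ab$ with $b\in Q^\times$. From $b^2\in Ab$ we get $b\in A$, so $A'=A$.

For the second claim, suppose the ideal is projective on the left. It is then free, so equals $Aa$ for some $a\in Q^\times$. Being two-sided, it gives $aAa^{-1}\subseteq A$, and equality holds by maximality.
\end{proof}

We write endomorphisms of a module $T$ on the right, so that a $B$-module $T$ is a $(B,\End_B T)$-bimodule. For a noetherian ring $B$, we call a finitely generated module $T$ \emph{tilting} if it has finite projective dimension, $\Ext^i_B(T,T)=0$ for $i>0$, and $\RHom_B(T,Y)\neq0$ for each non-zero $Y$ in the derived category $D(B)$. In this case, with $A=\End_BT$, the functor $T\Lotimes_A-\colon D(A)\to D(B)$ is an equivalence. It restricts to equivalences on bounded complexes and on perfect complexes \cite{Ric}, \cite{Kel}.

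\section{A crossed product whose projectives are free} \label{sec:crossed}

In this section, we construct a smooth order $B$ with trivial $K_0$ whose completion is a skew group ring. The model is the group ring of a torsion-free crystallographic group, which has trivial $K_0$ by \cite{FH}. The sign pattern in (\ref{eq:wg}) below is borrowed from the generalised Hantzsche--Wendt groups \cite{RS}.

Let $V$ be the vector space with basis $x_1,\ldots,x_5$, where indices are read modulo $5$. The group
$$H=\{\epsilon\in\{\pm1\}^5\mid\epsilon_1\cdots\epsilon_5=1\}$$
acts on $V$ by $x_i\mapsto\epsilon_ix_i$. Let $\sigma(x_i)=x_{i+1}$ and put
$$G=H\rtimes\langle\sigma\rangle<SL(V).$$
Let $\chi$ be the character of $G/H$ with $\chi(\sigma)=\zeta^{-1}$.

\begin{lemma} \label{lem:group}
\begin{enumerate}
\item Each element of $G\setminus H$ is conjugate to a power of $\sigma$.
\item The irreducible representations of $G$ are $k,\chi,\ldots,\chi^4$ and three absolutely irreducible representations $V_1,V_2,V_3$ of dimension five. Moreover
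$$V\simeq\wedge^4V\simeq V_1,\qquad \wedge^2V\simeq\wedge^3V\simeq V_2\oplus V_3.$$
\end{enumerate}
\end{lemma}
\begin{proof}
For $1\leq j\leq4$, no non-trivial element of $H$ commutes with $\sigma^j$. The $H$-conjugates of $\sigma^j$ thus fill the coset $H\sigma^j$, proving (1).

The characters of $H$ are $\epsilon\mapsto\prod_{i\in J}\epsilon_i$, where the subset $J$ is determined up to complement. The non-trivial ones form three free $\sigma$-orbits, given by singletons, adjacent pairs and non-adjacent pairs. Inducing gives $V_1,V_2,V_3$, and the list is complete since $5+3\cdot25=80$. The exterior powers are identified by restricting to $H$.
\end{proof}

Let $(S,\fn)$ be the local ring of $k[x_1,\ldots,x_5]$ at the origin. Its invariant ring $Z=S^G$ is a normal local domain of dimension five, over which $S$ is finite. We denote its maximal ideal by $\fm$ and use hats for $\fm$-adic completion, so $\widehat S=k[[x_1,\ldots,x_5]]$. Consider the power series
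$$r_i=(1+x_i^2)^{1/2},\qquad \rho=(1+x_1^2+\cdots+x_5^2)^{1/5}$$
with constant term $1$. For $g=\epsilon\sigma^j$ with $\epsilon\in H$ and $0\leq j\leq4$, define
\begin{equation} \label{eq:wg}
w_g=\rho^j\prod_{i\,:\,\epsilon_{i+1}=-1}r_i,\qquad u_g=w_g\,g\in\widehat S\rtimes G.
\end{equation}
The group $G$ fixes $\rho$, the group $H$ fixes each $r_i$, and $\sigma(w_\epsilon)=w_{\sigma\epsilon\sigma^{-1}}$. It follows that $u_gu_h=c(g,h)u_{gh}$, where $c(g,h)$ is a product of some of $r_1^2,\ldots,r_5^2,\rho^5$. In particular $c(g,h)\in1+\fn$. We therefore have a crossed product
$$B=\bigoplus_{g\in G}Su_g\ \subset\ \widehat S\rtimes G$$
with
$$\widehat B=\widehat S\rtimes G,\qquad B/\rad B=B/\fn B=kG.$$

\begin{proposition} \label{prop:B}
The ring $B$ is a smooth $Z$-order in a division algebra, and is Azumaya in codimension one. Every finitely generated projective $B$-module is free.
\end{proposition}
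\begin{proof}
Since $G$ acts faithfully, $KB$ is central simple over $K$. Since $G<SL(V)$ contains no pseudo-reflections, $S$ is Galois over $Z$ in codimension one, and $B$ is Azumaya there. Also $B$ is free over $S$, and has global dimension five by Maschke's argument. It is thus smooth by Lemma~\ref{lem:smooth}.

Let $M$ be a finitely generated projective $B$-module. We claim that each $g\neq1$ has trace zero on the $kG$-module $M/\fn M$. By Lemma~\ref{lem:group}, we may assume that $g\in H$ or $g=\sigma^j$. Let $\ell\in\{2,5\}$ be the order of $g$ and let $I\subset S$ be the prime ideal generated by the $g(x_i)-x_i$. Then $g$ acts trivially on $S/I$, so $u_g$ acts \emph{linearly} on the free $S/I$-module $M/IM$. Its $\ell$-th power is multiplication by an element $c_g\in S/I$, which we now compute.

If $g=\epsilon\in H$, then $I$ is generated by the $x_i$ with $\epsilon_i=-1$, and
$$c_g=\prod_{i\,:\,\epsilon_i=1,\ \epsilon_{i+1}=-1}(1+x_i^2).$$
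Both signs occur in $\epsilon$, because $(-1,\ldots,-1)\notin H$. The product is therefore non-empty. If $g=\sigma^j$ with $1\leq j\leq 4$, then $S/I=k[t]_{(t)}$, where $t$ is the common image of the $x_i$, and $c_g=(1+5t^2)^j$.

In neither case is $c_g$ an $\ell$-th power in the fraction field of $S/I$. So $X^\ell-c_g$ is irreducible over this field, and the characteristic polynomial of $u_g$ on $M/IM$ is a power of it. Hence $u_g$ has trace zero. Reducing modulo $\fn$ proves the claim.

A representation whose character vanishes away from the identity is a multiple of the regular representation. Thus $M/\fn M$ is free over $B/\rad B$, and so the projective module $M$ is free.

Finally, every finitely generated $KB$-module now has a finite free resolution, so its $K$-dimension is a multiple of that of $KB$. Hence $KB$ is a division algebra.
\end{proof}

\section{A tilting module of rank one} \label{sec:tilt}

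We now modify $B$ by tilting. Over $\widehat B$, the construction is a double mutation at the trivial representation, of the kind studied in \cite{IR} and \cite{IW}. The main point is that it descends to $B$.

For a representation $U$ of $G$, let $P(U)=\widehat S\otimes_kU$ be its projective cover over $\widehat B$. Thus $\widehat B\simeq P(kG)$. The Koszul complex $P(\wedge^\bullet V)$ resolves the trivial module $k$. Let $\Omega$ be its third syzygy. As $\wedge^5V=k$, there are exact sequences
\begin{gather}
0\to\Omega\to P(\wedge^2V)\to P(V)\to P(k)\to k\to0, \label{eq:right}\\
0\to P(k)\to P(\wedge^4V)\to P(\wedge^3V)\to\Omega\to0. \label{eq:left}
\end{gather}
Put
$$W=\chi\oplus\chi^2\oplus\chi^3\oplus\chi^4\oplus V_1^{\oplus6}\oplus V_2^{\oplus4}\oplus V_3^{\oplus4}.$$
It contains every irreducible representation except the trivial one. By Lemma~\ref{lem:group},
\begin{equation} \label{eq:W}
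kG\oplus V\simeq k\oplus\wedge^2V\oplus W.
\end{equation}

\begin{proposition} \label{prop:descent}
There is a reflexive $B$-module $T$ with $\widehat T\simeq\Omega\oplus P(W)$. It satisfies $K\otimes_ZT\simeq KB$. The $kG$-module $T/\fn T$ contains $\chi^{-1}$ but does not contain $k$.
\end{proposition}
\begin{proof}
Choose an exact sequence of $B$-modules
$$0\to X\to F_2\to F_1\to B\to k\to0$$
with $F_1,F_2$ free of finite rank. Comparing its completion with (\ref{eq:right}), Schanuel's lemma gives
$$\widehat X\oplus P(\wedge^2V)\oplus\widehat F_1\oplus P(k)\simeq\Omega\oplus\widehat F_2\oplus P(V)\oplus\widehat B.$$
By (\ref{eq:W}) and the Krull--Schmidt theorem over $\widehat B$, this reduces to
$$\widehat X\oplus\widehat F_1\simeq\Omega\oplus P(W)\oplus\widehat F_2.$$
Since Hom commutes with completion, the resulting projection onto $\widehat F_2$ is congruent modulo $\fm$ to a $B$-linear map $X\oplus F_1\to F_2$. This map is onto by Nakayama's lemma, so it splits. Let $T$ be its kernel. It is reflexive, being a summand of $X\oplus F_1$. Cancelling $\widehat F_2$ gives $\widehat T\simeq\Omega\oplus P(W)$.

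The rank of $T$ over $S$ is $(10-5+1)+74=80$, which is that of $B$. Hence $K\otimes_ZT\simeq KB$. Lastly, $T/\fn T\simeq\wedge^3V\oplus W$ by (\ref{eq:left}).
\end{proof}

\begin{proposition} \label{prop:tilting}
The $B$-module $T$ is tilting.
\end{proposition}
\begin{proof}
It has finite projective dimension as $B$ is smooth. We check the vanishing of Ext after completion. Since $G<SL(V)$, we have
\begin{equation} \label{eq:extk}
\RHom_{\widehat B}(k,P(U))\simeq U^G[-5].
\end{equation}
By (\ref{eq:right}), $\Ext^i_{\widehat B}(\Omega,-)\simeq\Ext^{i+3}_{\widehat B}(k,-)$ for $i>0$. This functor vanishes on $P(W)$ because $W^G=0$. Neither $\wedge^3V$ nor $\wedge^4V$ has invariants, so (\ref{eq:left}) and (\ref{eq:extk}) give
$$\RHom_{\widehat B}(k,\Omega)\simeq\RHom_{\widehat B}(k,P(k))[2]\simeq k[-3].$$
The functor thus vanishes on $\Omega$ too, and $\Ext^i_B(T,T)=0$ for $i>0$.

Every indecomposable projective $\widehat B$-module other than $P(k)$ is a summand of $\widehat T$. By (\ref{eq:left}), the thick subcategory generated by $\widehat T$ contains $P(k)$ as well, so it contains $\widehat B$. Suppose that $\RHom_B(T,Y)=0$. As $T$ is perfect, $\RHom_{\widehat B}(\widehat T,\widehat Z\otimes_ZY)=0$, so $\widehat Z\otimes_ZY=0$. Faithful flatness gives $Y=0$.
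\end{proof}

To show that $\End_BT$ is smooth, we use the Calabi--Yau property of $\widehat B$ (compare \cite{IR}) in the following form.

\begin{lemma} \label{lem:CY}
Let $Y,Y'$ be perfect complexes of $B$-modules. Then
$$H^i_\fm(\RHom_B(Y,Y'))=0\iff\Ext_B^{5-i}(Y',Y)=0.$$
\end{lemma}
\begin{proof}
Represent $Y,Y'$ by bounded complexes of finitely generated projectives and put $C=\Hom_{\widehat S}(\widehat Y,\widehat Y')$. This is a $G$-equivariant bounded complex of free $\widehat S$-modules, whose $\widehat S$-dual is $C'=\Hom_{\widehat S}(\widehat Y',\widehat Y)$. We have $\RG C\simeq C\otimes_{\widehat S}H^5_\fm(\widehat S)[-5]$. Since $G<SL(V)$, the module $H^5_\fm(\widehat S)$ is equivariantly isomorphic to the continuous $k$-dual of $\widehat S$. Hence $H^i_\fm(C)$ is equivariantly the continuous dual of $H^{5-i}(C')$. Now take $G$-invariants.
\end{proof}

\begin{proposition} \label{prop:A}
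The ring $A=\End_BT$ is a smooth $Z$-order in the division algebra $KB$, and is Azumaya in codimension one. Every finitely generated projective $A$-module is free.
\end{proposition}
\begin{proof}
It is an order in $KB$ because $K\otimes_ZT\simeq KB$. At a height one prime $\fp$ of $Z$, the module $T_\fp$ is a projective generator over the Azumaya algebra $B_\fp$, so $A_\fp$ is Azumaya. Lemma~\ref{lem:CY} with $Y=Y'=T$ and Proposition~\ref{prop:tilting} give $H^i_\fm(A)=0$ for $i\neq5$. Thus $A$ is Cohen--Macaulay.

Let $M,M'$ be simple $A$-modules, and put $Y=T\Lotimes_AM$ and $Y'=T\Lotimes_AM'$. These are bounded complexes with cohomology of finite length, so they are perfect over $B$. Moreover
$$\Ext^i_A(M,M')=\Ext^i_B(Y,Y')=H^i_\fm(\RHom_B(Y,Y')).$$
By Lemma~\ref{lem:CY}, this group vanishes exactly when $\Ext^{5-i}_A(M',M)$ does. It is therefore zero for $i>5$, and non-zero for $i=5$ and $M=M'$. The global dimension of a module-finite algebra over a noetherian local ring is detected by Ext groups between simple modules. So $\gldim A=5$, and $A$ is smooth by Lemma~\ref{lem:smooth}.

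The derived equivalence gives an isomorphism $K_0(A)\simeq K_0(B)=\mathbb Z[B]$ sending $[A]$ to $[T]$. Comparing ranks, $[T]=[B]$. Hence $[A]$ generates $K_0(A)$. All finitely generated projective $A$-modules are thus stably free, and so free.
\end{proof}

\section{Some smooth orders with a non-projective prime} \label{sec:prime}

In this section, we complete the proof of Theorem~\ref{thm:mainNo}. We keep the notation of the last two sections. Consider the quadric
$$f=\sum_{i=1}^5\zeta^ix_i^2.$$
It is a prime element of $S$ and satisfies $u_gf=\chi(g)fu_g$. Hence $fT$ is a $(B,A)$-subbimodule of $T$, and
$$\fP=\{a\in A\mid Ta\subseteq fT\}=\Hom_B(T,fT)$$
is a two-sided ideal of $A$.

\begin{theorem} \label{thm:prime}
The ideal $\fP$ is a height one prime of $A$. It is not projective on either side.
\end{theorem}
\begin{proof}
Let $\fp=fS\cap Z$. As $fS$ is $G$-stable, it is the only prime of $S$ above $\fp$. As $S$ is unramified over $Z$ in codimension one, $fS_\fp=\fp S_\fp$. At any other height one prime $\fq$ of $Z$, the element $f$ is a unit of $S_\fq$. Therefore
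\begin{equation} \label{eq:codimone}
fT_\fp=\fp T_\fp,\quad \fP_\fp=\fp A_\fp,\qquad fT_\fq=T_\fq,\quad \fP_\fq=A_\fq.
\end{equation}
Now $\fP$ is reflexive because $fT$ is, so $\fP=A\cap\fp A_\fp$. Since $A_\fp$ is Azumaya, $\fp A_\fp$ is its only non-zero prime. Thus $\fP$ is prime of height one.

Suppose that $\fP$ is projective on one side. By Lemma~\ref{lem:maximal} and Proposition~\ref{prop:A}, $\fP=Aa$ for some $a\neq0$. The submodule $T\fP=Ta$ of $fT$ is isomorphic to $T$, so it is reflexive. By (\ref{eq:codimone}), it agrees with $fT$ in codimension one. Hence $Ta=fT$, and $T\simeq fT$ as $B$-modules. Reducing modulo $\fn$ gives an isomorphism of $kG$-modules
$$T/\fn T\simeq fT/\fn fT\simeq\chi\otimes(T/\fn T).$$
By Proposition~\ref{prop:descent}, the right hand side contains the trivial representation and the left hand side does not. This is a contradiction.
\end{proof}

\begin{corollary} \label{cor:higher}
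For $d\geq5$, let $Z_d$ be the localisation of $Z[y_1,\ldots,y_{d-5}]$ at $(\fm,y_1,\ldots,y_{d-5})$. Then $A_d=Z_d\otimes_ZA$ has the properties listed in Theorem~\ref{thm:mainNo}.
\end{corollary}
\begin{proof}
The ring $A_d$ is a central localisation of a polynomial ring over $A$. It is a Cohen--Macaulay domain of global dimension $d$, so it is a smooth order in a division algebra. The ideal $(y)=(y_1,\ldots,y_{d-5})$ lies in $\rad A_d$ and $A_d/(y)=A$. Hence finitely generated projective $A_d$-modules are free. The ideal $\fP_d=Z_d\otimes_Z\fP$ is prime, and has height one since it lies above $\fp Z_d$. If it were projective on one side, then so would be $\fP_d/(y)\fP_d=\fP$.
\end{proof}

\begin{remark} \label{rem:sharp}
The order $B$ itself is a unique factorisation ring. Indeed, the prime of $B$ above a height one prime $\fq\subset Z$ is $hB=Bh$, where $h$ generates the intersection of the primes of $S$ above $\fq$. So unique factorisation is not preserved by derived equivalence, even among smooth orders with trivial $K_0$ in a fixed division algebra. In particular, $A$ and $B$ are not conjugate. Also, $T$ is a non-projective reflexive module with Cohen--Macaulay endomorphism ring. Every assertion of Theorem~\ref{thm:mainYes} thus fails in dimension five.
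\end{remark}

\section{Factorisation results in dimension at most four} \label{sec:low}

We return to a general noetherian normal domain $Z$ and prove Theorem~\ref{thm:mainYes}. In dimension three, the argument follows Auslander--Goldman \cite[Section~4]{AG} and its noncommutative version in \cite[Section~8]{CI}. In dimension four, we must also exclude modules of projective dimension two. We do this by showing that such a module would yield a module of finite length with no self-extensions of odd degree.

In the next three lemmas, $(Z,\fm)$ is local of dimension $d\in\{3,4\}$ and $A$ is a smooth $Z$-order with trivial $K_0$. We fix a non-zero reflexive $A$-module $M$ such that $\End_AM$ is Cohen--Macaulay and $M_\fp$ is projective for all $\fp\neq\fm$. Then $\depth M\geq2$, so $\pd M\leq d-2$ by Lemma~\ref{lem:smooth}. The modules $\Ext^i_A(M,M)$ and $\Ext^i_A(M,A)$ have finite length for $i>0$.

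\begin{lemma} \label{lem:rigid}
We have $\Ext^1_A(M,M)=0$. If $d=4$, then also
$$\Ext^1_A(M,H^2_\fm(M))=0.$$
\end{lemma}
\begin{proof}
Let $C=\RHom_A(M,M)$. As $M$ is perfect, $\RG C\simeq\RHom_A(M,\RG M)$. This gives two spectral sequences converging to $H^{p+q}_\fm(C)$, with
$$E_2^{pq}=\Ext^p_A(M,H^q_\fm(M)),\qquad {}'E_2^{pq}=H^p_\fm(\Ext^q_A(M,M)).$$
The first vanishes for $q<2$. Hence $H^1_\fm(C)=0$, and $\Ext^1_A(M,H^2_\fm(M))$ embeds in $H^3_\fm(C)$. The second vanishes unless $(p,q)$ is $(d,0)$, $(0,1)$ or $(0,2)$. Since $d\geq3$, it gives $\Ext^1_A(M,M)\simeq H^1_\fm(C)=0$. When $d=4$, it also gives $H^3_\fm(C)=0$.
\end{proof}

\begin{lemma} \label{lem:pdone}
The projective dimension of $M$ is not one.
\end{lemma}
\begin{proof}
Suppose it is. There is then an exact sequence $0\to A^a\to A^b\to M\to0$, and $b>a$ since $M$ is non-zero and torsion-free. The right module $N=\Ext^1_A(M,A)$ is non-zero and has finite length. By Lemma~\ref{lem:rigid}, $N\otimes_AM\simeq\Ext^1_A(M,M)=0$. So $N^a\to N^b$ is onto, which is impossible on comparing lengths.
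\end{proof}

\begin{lemma} \label{lem:pdtwo}
The projective dimension of $M$ is not two.
\end{lemma}
\begin{proof}
Suppose it is, so that $d=4$. The right module $N=\Ext^2_A(M,A)$ is non-zero and has finite length. It is the top cohomology of $M^\vee=\RHom_A(M,A)$, so there is a triangle
\begin{equation} \label{eq:triangle}
\tau_{\leq1}M^\vee\to M^\vee\to N[-2]\to(\tau_{\leq1}M^\vee)[1].
\end{equation}

We first identify the dual of $N$. Since $N$ has finite length and $A$ is Cohen--Macaulay,
$$\RHom_A(N,A)\simeq\RHom_A(N,H^4_\fm(A))[-4].$$
As $\gldim A=4$, this complex is $N^\dagger[-4]$, where $N^\dagger=\Hom_A(N,H^4_\fm(A))$. Similarly, from $M\simeq\RHom_A(M^\vee,A)$ we get
$$\RG M\simeq\RHom_A(M^\vee,H^4_\fm(A))[-4].$$
Taking cohomology in degree two gives $H^2_\fm(M)\simeq N^\dagger$.

For any left module $Y$ we have $\RHom_A(M,Y)\simeq M^\vee\Lotimes_AY$, while $(\tau_{\leq1}M^\vee)\Lotimes_AY$ has no cohomology above degree one. So (\ref{eq:triangle}) gives a surjection $\Ext^1_A(M,Y)\to\Tor_1^A(N,Y)$. Taking $Y=M$ and $Y=N^\dagger$ and using Lemma~\ref{lem:rigid}, we find
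\begin{equation} \label{eq:tor}
\Tor_1^A(N,M)=0,\qquad\Tor_1^A(N,N^\dagger)=0.
\end{equation}

Next apply $\Hom(-,N[-1])$ to (\ref{eq:triangle}) in the derived category of right modules. There are no non-zero maps $(\tau_{\leq1}M^\vee)[1]\to N[-1]$ for degree reasons. Hence $\Ext^1_A(N,N)$ embeds in
$$\Hom(M^\vee,N[-1])=H^{-1}(N\Lotimes_AM)=\Tor_1^A(N,M).$$
On the other hand, $\RHom_A(N,N)\simeq N\Lotimes_AN^\dagger[-4]$, so
$$\Ext^3_A(N,N)\simeq\Tor_1^A(N,N^\dagger).$$
By (\ref{eq:tor}), $\Ext^i_A(N,N)=0$ for all odd $i$. Since $\Hom_A(N,N)\neq0$, we conclude that
$$\sum_i(-1)^i\operatorname{length}_Z\Ext^i_A(N,N)>0.$$

However, $N$ has a finite free resolution $F_\bullet$ because $A$ has trivial $K_0$. Computing with $\Hom_A(F_\bullet,N)$, the sum above equals
$$\operatorname{length}_Z(N)\cdot\sum_i(-1)^i\operatorname{rank}_AF_i.$$
This is zero because $K\otimes_ZN=0$, which is a contradiction.
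\end{proof}

\begin{theorem} \label{thm:AG}
Let $A$ be a smooth $Z$-order with trivial $K_0$, where $\dim Z\leq4$. If $M$ is a reflexive $A$-module and $\End_AM$ is Cohen--Macaulay, then $M$ is projective.
\end{theorem}
\begin{proof}
The hypotheses pass to central localisations, so we may assume that $Z$ is local and use induction on $d=\dim Z$. For $d\leq2$, the module $M$ is Cohen--Macaulay and Lemma~\ref{lem:smooth} applies. For $d=3,4$, induction shows that $M_\fp$ is projective for $\fp\neq\fm$. Then $\pd M\leq2$, and Lemmas~\ref{lem:pdone} and~\ref{lem:pdtwo} leave only $\pd M=0$.
\end{proof}

\begin{corollary} \label{cor:UFR}
Let $A$ be as in Theorem~\ref{thm:AG}. Then every height one prime of $A$ is projective on both sides. If $Z$ is local, then $A$ is a unique factorisation ring.
\end{corollary}
\begin{proof}
The order $A$ is maximal by Lemma~\ref{lem:maximal}, so a height one prime $\fP$ is reflexive. On either side, its endomorphism ring is an order containing $A$, and hence equals $A$. Now apply Theorem~\ref{thm:AG} to $A$ and its opposite, and then Lemma~\ref{lem:maximal}.
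\end{proof}

The last corollary is deduced in the same way as its three-dimensional counterpart in \cite[Section~8]{CI}.

\begin{corollary} \label{cor:unique}
Let $A$ be as in Theorem~\ref{thm:AG}, with $Z$ local. Then every Cohen--Macaulay maximal order $A'$ in $Q=KA$ is conjugate to $A$.
\end{corollary}
\begin{proof}
Let $M\subset Q$ be the reflexive hull of $AA'$. Then $\End_AM$ is an order containing $A'$, so equals it. By Theorem~\ref{thm:AG}, $M$ is projective, and hence free. Thus $M=Aq$ for some $q\in Q^\times$, and $A'=q^{-1}Aq$.
\end{proof}

\begin{remark} \label{rem:local}
These results also hold for a smooth order $A$ over a local ring of dimension at most four with $A/\rad A$ simple. In that case, of any two finitely generated projective modules, one is a summand of the other. So all are direct sums of copies of a single one, and $A$ is a matrix ring over a smooth order with trivial $K_0$. Theorem~\ref{thm:AG} carries over by Morita equivalence. The corollaries follow since projective modules are determined by their ranks.
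\end{remark}

\end{document}
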